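# Presburger arithmetic with Kleene stars or counting quantifiers is Tower-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Presburger arithmetic remains decidable when extended by the Kleene star or by unary counting quantifiers, but no elementary decision procedure was known for either extension. We prove that none exists: both logics are Tower-complete. We also determine the exact complexity at every nesting depth, showing that each nested operator costs one exponential. Stars of arity three suffice for hardness, while stars of arity two can be decided in triply exponential time. Finally, emptiness of commutative regular expressions with complement is Tower-complete over a fixed alphabet.

## 1. Introduction

### The logics

Variables range over ℕ. Formulas of Presburger arithmetic (PA) are built from linear inequalities, with integer coefficients in binary, using ¬, ∧, ↔ and ∃. For S ⊆ ℕ^d, let S\* be the set of finite sums of elements of S, including the empty sum 0. We study two additional operators.

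* **Star.** If φ has its free variables among x₁,…,x_d and defines S ⊆ ℕ^d, then φ\*(x₁,…,x_d) defines S\*. The number d is the *arity* of the star.
* **Counting.** The formula ∃^{=z}y φ says that exactly z values of y satisfy φ.

The resulting logics are PA(∗), PA(#) and PA(∗,#). The *depth* of a formula is the maximal number of nested stars and counting quantifiers. Ordinary quantifiers do not contribute to it.

Put exp₀(n) = n and exp_{j+1}(n) = 2^{exp_j(n)}. Let Alt_j be the class of problems decided by alternating Turing machines in time exp_j(poly(n)) with poly(n) alternations. It lies between j-NEXPTIME and j-EXPSPACE. The class Tower consists of the problems decidable in time exp_{e(n)}(1) for some elementary function e. Completeness for Tower refers to elementary reductions [18].

### Previous results

Plain PA is Alt₂-complete, by Berman [2], building on [7, 8].

**Stars.** PA(∗) is decidable because PA defines exactly the semilinear sets [10], which are effectively closed under star. Piskac and Kunčak [15] gave an NP bound for an existential fragment with unnested star. Haase and Zetzsche [12] proved that the existential fragment with nested stars is NEXP-complete, and NP-complete at fixed star height. For the full logic I know of no earlier elementary upper bound, and of no lower bound beyond Berman's.

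**Counting.** PA(#) is decidable, by Apelt [1] and Schweikardt [19]. Chistikov, Haase and Mansutti [4, 5] gave a procedure whose running time is a tower of linear height. In [4] they call the existence of an elementary algorithm "wide open" and note that no lower bound beyond Berman's is known. Habermehl and Kuske [13] record the same gap. Several restricted forms of counting are in 2-EXPSPACE [5, 13].

**Commutative regular expressions.** These denote subsets of ℕ^d and are built from ∅ and the d unit vectors (the letters) by union, sum and star. Their equivalence problem is coNEXP-complete [11]. With complement added, the problem is elementary for one letter [16]. Stockmeyer's non-elementary lower bound for expressions with complement [20] concerns non-commuting letters.

### New results

**Theorem 1.** Truth of sentences in each of PA(∗), PA(#) and PA(∗,#) is Tower-complete. For every fixed k ≥ 0, truth of sentences of depth at most k in each of these logics is Alt_{k+2}-complete under polynomial-time reductions. The lower bounds for PA(∗) use only stars of arity 3.

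**Theorem 2.** Truth of PA(∗) sentences whose stars all have arity at most 2 is in 3-EXPTIME, with no bound on the depth.

**Theorem 3.** There is a constant d such that emptiness of commutative regular expressions with complement over d letters is Tower-complete.

### The idea

Decker, Habermehl, Leucker, Sangnier and Thoma [6] decide counting temporal logics on *flat* structures, in which each state lies on at most one simple loop. Their method rests on the fact that every traversal of a labelled loop adds the same amount to a count. Counts are therefore linear in the number of traversals. Their paper does not treat stars, and it uses PA(#) as a black box, remarking that its complexity is unknown.

Our lower bounds can be described in similar terms. Suppose a short formula describes a large family of loops, where loop a contributes a per traversal. Then b traversals compute the product ab. With counting, loop a is a cycle with a marked positions. With stars, it is the vector (1, a, a²), and minimising the third coordinate forces a sum to stay on a single loop.

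Multiplication by every a ≤ m defines the number lcm(1,…,m). This number indexes an exponentially larger family of loops, and we iterate. Such least common multiples were identified in [4] as the source of the blow-up in that paper's algorithm. We show that the blow-up is unavoidable.

## 2. Lower bounds

### 2.1 Templates

A *template* is a PA formula with one extra ternary relation symbol R. We apply it to a formula by substituting that formula for R.

By a standard device [7, 8], we may assume that R occurs just once, as R(**y**) for a fixed triple of variables **y**. To see this, put the template in prenex form, with R-atoms R(**t**₁),…,R(**t**_s). Replace R(**t**_i) by e_i = 1, and quantify fresh e_i and **u**_i existentially at the end of the prefix. Then add the conjuncts **u**_i = **t**_i and

$$\forall \mathbf y,e\ \Big(\bigvee_i(\mathbf y=\mathbf u_i\wedge e=e_i)\ \to\ (e=1\leftrightarrow R(\mathbf y))\Big).$$

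Thus applying a fixed template adds O(1) to the length of a formula.

Define

$$M_m=\{(a,b,c)\in\mathbb N^3 : a\le m,\ c=ab\}.$$

The second factor b is unbounded. As in Fischer and Rabin [8], a fixed template defines M_{m²+m} from M_m:

$$\exists a_1,a_2,a_3\le m:\quad a=a_1a_2+a_3\ \wedge\ c=a_1(a_2b)+a_3b. \tag{1}$$

Every product in (1) has first factor at most m.

### 2.2 One operator gains one exponential

Fix m ≥ 16. Let L = lcm(1,…,m), and let h be the largest integer with h² < L. Nair [14] proved that lcm(1,…,m) ≥ 2^m for m ≥ 7. Hence

$$L\ge 2^m\ge m^2,\qquad h\ge 2^{m/2}-1. \tag{2}$$

When R = M_m, the following are expressed by templates that do not depend on m.

1. The condition a ≤ m is R(a,0,0).
2. For 1 ≤ p ≤ m, the relation r = x mod p is r < p ∧ ∃b,c (R(p,b,c) ∧ x = c+r).
3. The condition L | x says that x mod p = 0 for all p ∈ [1,m]. The number L is the least positive such x.
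4. The value σ(a) = a² mod L is the unique s < L such that s mod p = (a mod p)² mod p for all p ∈ [1,m].
5. The condition a ≤ h says that σ(i+1) = σ(i)+2i+1 for all i < a. Indeed, these equations hold if a² < L. Conversely, they imply a² = σ(a) < L.

**Lemma 4 (star).** M_h is obtained from M_m by applying a fixed template, one star of arity 3, and another fixed template.

*Proof.* By items 4 and 5, a fixed template defines

$$P=\{(1,a,a^2):0\le a\le h\}.$$

We define M_h from P\* alone. First, a ≤ h holds if and only if (1,a,z) ∈ P\* for some z. This also settles the cases a = 0 and b = 0, where c must be 0.

For b ≥ 1, let f(b,c) be the least z with (b,c,z) ∈ P\*. It is defined exactly when c ≤ hb, and then

$$f(b,c)=\min\{a_1^2+\dots+a_b^2 : a_1+\dots+a_b=c,\ 0\le a_i\le h\}.$$

If a_i ≥ a_j+2, moving one unit from a_i to a_j lowers the sum of squares. So the minimum is attained when the entries differ by at most 1. Passing from c−1 to c therefore raises one entry from ⌈c/b⌉−1 to ⌈c/b⌉, which gives

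$$f(b,c)-f(b,c-1)=2\lceil c/b\rceil-1\qquad(1\le c\le hb).$$

Consequently, for 1 ≤ a ≤ h and b ≥ 1, the product ab is the largest c such that f(b,c) and f(b,c−1) are defined and their difference is 2a−1. This is a fixed first-order condition on P\*. ∎

**Lemma 5 (counting).** M_L is obtained from M_m by applying a fixed template, one counting quantifier, and another fixed template.

*Proof.* Let g(u,a) be the number of y satisfying

$$L\mid u\ \wedge\ a\le L\ \wedge\ y<u\ \wedge\ \exists v\,(L\mid v\wedge v\le y<v+a).$$

Suppose u = bL and a ≤ L. Then g counts the marked positions in b traversals of a loop of length L whose first a positions are marked, so g(u,a) = ab. In all other cases g(u,a) = 0.

We define M_L from the graph of g alone. The condition a ≤ L says that a = 0 or g(u,a) ≥ 1 for some u. This settles the cases a = 0 and b = 0. For a,b ≥ 1,

$$M_L(a,b,c)\iff c\ge1\ \wedge\ \exists u\,\big(g(u,1)=b\wedge g(u,a)=c\big).\qquad∎$$

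**Proposition 6.** Given k ≥ 0 and n ≥ 1, one can construct in time poly(n+k) a formula of length O(n+k) and depth k that defines M_m for some m ≥ exp_{k+2}(n)⁴. This holds both in PA(∗), with stars of arity 3, and in PA(#).

*Proof.* Write M₁₆ explicitly and apply (1) n times. This gives m ≥ 16^{2^n} = exp₂(n)⁴. Then apply Lemma 4, or Lemma 5, k times. If m ≥ t⁴ with t ≥ 4, then by (2) the next bound is at least 2^{t⁴/2}−1 ≥ (2^t)⁴. ∎

### 2.3 Simulating machines

We use alternating machines with one semi-infinite tape. Each state is existential, universal or halting, and every non-halting configuration has a successor. The restriction to one tape does not change Alt_j.

**Lemma 7.** Fix such a machine. From an input w and a number r one can compute, in time poly(|w|+r), a closed template θ_{w,r} with the following property. Let m ≥ 16 and T = ⌊m^{1/4}⌋ > |w|. Suppose every computation on w halts in fewer than T steps with at most r alternations. Then θ_{w,r} is true for R = M_m if and only if the machine accepts w.

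*Proof.* The number T and primality of numbers p ≤ m are definable from M_m. Let π(m) be the number of primes up to m. Since 2^m ≤ L ≤ m^{π(m)}, we have

$$\pi(m)\ge m/\log_2 m\ge\sqrt m\ge T^2.$$

Let a number x *code* the relation

$$\{(i,j)\in[0,T)^2 : x\bmod p=iT+j+1\text{ for some prime }p\le m\}.$$

Membership in this relation is expressed by a fixed template.

Every relation X ⊆ [0,T)² has a code below L. For each (i,j) ∈ X, put ν = iT+j+1 and prescribe the residue ν modulo the ν-th prime, which exceeds ν. Prescribe the residue 0 modulo all other primes up to m, and apply the Chinese remainder theorem. Templates can therefore quantify over binary relations on [0,T).

A constant number of such relations describes a T×T table whose rows are configurations. The usual local conditions on tables express the following.

* Init(X): the last row of X is the initial configuration on w.
* Run_∃(X,Y): the first row of Y is the last row of X. For consecutive rows of Y, the second is a successor of the first if the first is existential, and equals the first otherwise.
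* Run_∀(X,Y): the same with "universal" in place of "existential".
* Acc(X): the last row of X is accepting.

Only Init depends on w. It has polynomial length and uses a fixed number of variables. Let θ_{w,r} be

$$\exists X_0\big(\mathrm{Init}(X_0)\wedge\exists X_1(\mathrm{Run}_\exists(X_0,X_1)\wedge\forall X_2(\mathrm{Run}_\forall(X_1,X_2)\to\cdots\mathrm{Acc}(X_{r+2})))\big).$$

By the time bound, each table after X₀ ranges over the maximal existential or universal phases, possibly empty, that start in the preceding configuration. After r+2 phases the machine has halted. So the formula expresses acceptance. ∎

**Hardness in Theorem 1.** For a problem in Alt_{k+2}, choose n and r to be sufficiently large polynomials in |w|, and apply θ_{w,r} to the formula of Proposition 6. This is a polynomial-time reduction to sentences of depth k.

For a problem decided in deterministic time exp_{e(|w|)}(1), with e elementary, take n = 1, r = 0 and k = e(|w|)+|w|. This is an elementary reduction. ∎

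The connective ↔ is not needed for these hardness results. In (1) the R-atoms form a positive conjunction, so they can be merged without ↔. Plain substitution in the other O(k) fixed templates costs a factor 2^{O(k)}, which both reductions tolerate.

Section 5 uses one further observation.

**Remark 8.** The template for P and the templates θ_{w,r} remain correct when all their variables are restricted to [0,L]. The witnesses in item 2 are at most x. The squares in item 4 are at most m² ≤ L. Every relation has a code below L, and all arithmetic on table indices stays within [0,m].

## 3. Upper bounds

We eliminate quantifiers while tracking coefficients separately from constants and moduli. Quantifier-free formulas may contain linear congruences.

For A,B ≥ 2, a quantifier-free formula is *(A,B)-bounded* if:

* the coefficients of variables in its inequalities have absolute value at most A;
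* its length, the absolute values of its constants, and the lcm of its moduli are at most B.

We write d for the number of variables and ‖·‖ for the maximum norm.

### 3.1 First-order operations

The first lemma is the classical elimination step, in the style of Reddy and Loveland [17].

**Lemma 9.** There is an absolute constant γ such that, for (A,B)-bounded ψ and ψ′, each of ¬ψ, ψ∧ψ′, ψ↔ψ′ and ∃y ψ has a (2A², (A!B)^γ)-bounded equivalent, computable in time (A!B)^γ. Moreover, if ∃y ψ(x,y) holds, it has a witness y ≤ dA‖x‖+2B.

*Proof.* The connectives are immediate. For ∃y, conjoin y ≥ 0 to ψ and let y range over ℤ. Let q be the lcm of the moduli. Write each inequality involving y as ay ≤ t(x) or ay ≥ t(x), with a > 0.

Let y₀ be the least solution. Then y₀−q is not a solution, although it satisfies the same congruences. So some inequality changes truth value between y₀−q and y₀, which gives 0 ≤ ay₀−t(x) ≤ aq. This proves the witness bound. It also shows that ∃y ψ is equivalent to

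$$\bigvee_{(a,t)}\ \bigvee_{r=0}^{aq}\Big(t+r\equiv0\ (\mathrm{mod}\ a)\ \wedge\ \psi\big(x,\tfrac{t+r}{a}\big)\Big). \tag{3}$$

Clear denominators by multiplying the affected atoms, and their moduli, by a. The new coefficients in inequalities are at most 2A². All moduli divide A!q. The constants and the length are polynomial in AB. ∎

### 3.2 Stars and counting

Given N ≥ 2, call a quantity *small* if it is at most N^{poly(d)}, where the polynomial is absolute. A vector is small if its norm is.

Take a set of linear inequalities and a modulus q. A *cell* is a maximal set of points of ℕ^d that are congruent modulo q and satisfy the same inequalities from the set. The next lemma is standard (compare [9]).

**Lemma 10.** Suppose that q and the absolute values of all coefficients and constants are at most N. Then every cell has the form E+F\*, where E and F are sets of small vectors in ℕ^d and each element of F is q times a primitive vector. All cells, with their sets E and F, can be listed in small time.

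*Proof.* A cell C is the intersection of a coset of qℤ^d with a polyhedron Π in the nonnegative orthant, defined by integer data of size at most N+1. Put Δ = d!(N+1)^d. Let F₀ be the set of primitive integer vectors of norm at most Δ in the recession cone of Π. By the Minkowski–Weyl theorem and Cramer's rule, Π is the sum of cone(F₀) and a polytope whose points have norm at most Δ.

By Carathéodory's theorem, each x ∈ C is v+Σλ_i f_i, with v in the polytope, λ_i ≥ 0, and at most d vectors f_i ∈ F₀. Subtracting Σ⌊λ_i/q⌋qf_i leaves a point of C of norm at most (dq+1)Δ. Let E be the set of all points of C within this bound, and let F = qF₀. To list everything, run through the vectors within this bound. ∎

Now let an (N,N)-bounded formula define S ⊆ ℕ^d. By Lemma 10,

$$S=\bigcup_{j\in I}(e_j+F_j^*),$$

where |I| and all the vectors are small. Put H_j = F_j ∪ {e_j} and H = ⋃_j H_j. Note that e_j+H_j\* ⊆ S\*. The next proof uses a standard reduction to linearly independent periods (compare [3]).

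**Lemma 11.** S\* is a union of sets e+G\*, where e is small and G ⊆ H is linearly independent. One can compute in small time a quantifier-free definition of S\* whose length, coefficients, constants and individual moduli are small.

*Proof.* Let x ∈ S\*. Grouping its summands by j gives a set J ⊆ I and natural numbers n_g with

$$x=\sum_{j\in J}e_j+\sum_{g\in H_J}n_g\,g,\qquad H_J=\bigcup_{j\in J}H_j .$$

Every vector of this form lies in S\*. Fix J, and choose the tuple n = (n_g) lexicographically least.

Let ρ ≥ 1 bound the norms in H, put Δ′ = d!ρ^d, and let G = {g : n_g ≥ Δ′}. Suppose G is linearly dependent. Cramer's rule, applied to a minimal dependent subset, gives a nonzero integer relation Σλ_g g = 0 supported on G, with |λ_g| ≤ Δ′. Then n+λ and n−λ are both nonnegative and represent x. One of them is lexicographically smaller than n, a contradiction.

So G is independent. The vector e = x−Σ_{g∈G} n_g g has norm at most

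$$\rho'=\rho\big(|I|+(\rho+1)^d\Delta'\big),$$

which is small, and x ∈ e+G\* ⊆ S\*. This proves the first claim. The bound on the length of the formula was not used for it.

For the computation, call (e,G) a *pair* if e ∈ ℕ^d, ‖e‖ ≤ ρ′ and G ⊆ H is independent. The number of pairs is small, since |G| ≤ d. Start from (0,∅) and close under the following rule:

> From (e,G), an index j ∈ I and a vector v ∈ e_j+H_j\*, derive every pair (e+v,G′) with G′ ⊆ G ∪ H_j.

The relevant vectors v have norm at most ρ′ and are found by dynamic programming, so the closure takes small time. The rule preserves the property e+G\* ⊆ S\*. Each pair constructed above is derived by adding the indices of J one at a time: all vectors are nonnegative, so the partial sums stay below e. Hence S\* is the union of e+G\* over the derived pairs.

It remains to define e+G\* for G = {g₁,…,g_s}. Choose a nonzero s×s minor of the matrix with these columns, and let δ be its absolute value (δ = 1 if s = 0). Cramer's rule gives integer linear forms ℓ_i with small coefficients such that x ∈ e+G\* if and only if

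$$\ell_i(x-e)\ge0\ \text{ and }\ \delta\mid\ell_i(x-e)\ \text{ for all } i,\qquad \delta(x-e)=\sum_i\ell_i(x-e)\,g_i .\qquad∎$$

For counting we follow the method of [4, 5].

**Lemma 12.** Let ψ(x,y) be (A,B)-bounded, and put N = A!B. One can compute in small time a quantifier-free equivalent of ∃^{=z}y ψ whose length, coefficients, constants and moduli are small.

*Proof.* Replace y by y/A!, clear denominators, and add the conjuncts A! | y and ¬(y ≤ −1). This preserves the number of solutions, with y now ranging over ℤ. Each inequality involving y can be written as y ≤ t_i(x) or its negation, where t_i has integer coefficients. All moduli divide some q ≤ N, and all numbers are N^{O(1)}.

Divide the space of x into cells using the modulus q, the inequalities not involving y, and all inequalities t_i ≤ t_j. Lemma 10 lists these cells in small time.

Fix a cell, and number the terms so that t₁ ≤ … ≤ t_s on it. There are no solutions y ≤ t₁, because t₁ ≤ −1. On (t_i,t_{i+1}], the formula holds exactly when y mod q belongs to a set Y_i that depends only on the cell. The same is true on (t_s,∞), with a set Y_s.

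If Y_s ≠ ∅, there are infinitely many solutions, so the counting formula is false on this cell. Otherwise it is equivalent on the cell to

$$z=\sum_{i<s}\Big(|Y_i|\,\frac{t_{i+1}-t_i-r_i}{q}+\kappa_i\Big).$$

Here r_i = (t_{i+1}−t_i) mod q, and κ_i is the number of solutions in (t_i,t_i+r_i]. Both are constant on the cell. They and the sets Y_i are computed by running through the residues modulo q.

Multiply the equation by q, conjoin the description of the cell, and take the disjunction over the cells with Y_s = ∅. ∎

### 3.3 Membership in Theorem 1

Fix k, and consider a PA(∗,#) formula of length n and depth at most k. Say that a quantity has *level j* if it is at most exp_j(poly(n)), where the polynomial depends only on k. For j ≥ 2, level j is preserved by products and by raising to the power 2^{poly(n)}. Taking a factorial raises the level by at most one.

**Claim.** For j ≤ k there are A_j of level j+2 and B_j of level j+3 such that:

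1. Every subformula of depth at most j whose outermost operator is a star or a counting quantifier has a quantifier-free equivalent computable in time of level j+2.
2. Every subformula of depth at most j has an (A_j,B_j)-bounded equivalent computable in time of level j+3.

*Proof.* We use induction on j. Part 1 is vacuous for j = 0. For j ≥ 1, the argument of the operator has depth at most j−1, so its equivalent is computed in time of level j+2. The number N = A_{j−1}!·B_{j−1} also has level j+2. By Lemma 11 or 12, we obtain an equivalent whose length, numbers and computation time are at most some A of level j+2. This proves part 1.

These equivalents are (A,A!)-bounded. So are all atomic subformulas, for a suitable A of level j+2, including when j = 0. Every subformula of depth at most j is built from such formulas by at most n layers of first-order operations.

By Lemma 9, the coefficients stay below A_j = (2A)^{2^n}. If we start the second bound at B = A_j!, each layer replaces B by at most B^{2γ}. We can therefore take B_j = (A_j!)^{(2γ)^n}, which has level j+3. The time bound follows in the same way. ∎

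To decide a sentence, first replace its maximal star and counting subformulas by quantifier-free equivalents. By part 1, this takes deterministic time of level k+2.

Then evaluate the remaining first-order structure of the sentence by alternation. By part 2 and Lemma 9, if the current values are at most X, the next quantifier need only range up to nA_kX+2B_k. So all values are at most (3nA_kB_k)^n, and their bit lengths have level k+2.

Each of the at most n original connectives and quantifiers costs O(1) alternations. At ↔, the machine guesses both truth values and verifies them universally. The quantifier-free formulas are evaluated deterministically. This proves membership in Alt_{k+2}.

For unbounded depth, apply Lemmas 9, 11 and 12 throughout. For N ≥ n, each step turns (N,N)-bounded formulas into an (exp_c(N),exp_c(N))-bounded one in time exp_c(N), where c is absolute. The total time is exp_{O(n)}(1). This completes the proof of Theorem 1. ∎

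## 4. Stars of arity two

The lower bound creates many different slopes with a single star. In the plane, a star needs only two.

**Lemma 13.** Let S ⊆ ℕ² be defined by a quantifier-free formula whose coefficients, constants and lcm q of moduli are at most N in absolute value. Then S\* has a quantifier-free definition in which these quantities are N^{O(1)} and the inequalities use only two linear forms, up to sign.

*Proof.* We use the notation of Lemma 11; "small" now means N^{O(1)}. If H contains no nonzero vector, then S\* = {0} and we are done. Otherwise let u and v be the primitive vectors on the extreme rays of cone(H), with u = v if this cone is a ray.

Choose a small multiple Q of q, and put U = Qu and V = Qv. We choose Q so that U ∈ S\* if some e_j is a positive multiple of u, and likewise for V.

A nonzero element of H on the ray of u is either some e_j or the vector qu from some F_j. Hence there is a small e_u with e_u+{U}\* ⊆ S\*. Take e_u = 0 if U ∈ S\*, and otherwise take an e_j with qu ∈ F_j. Define e_v in the same way.

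If u ≠ v, put D = Q|det(u,v)|. Then Dw ∈ {U,V}\* for every integer vector w in cone(H). Also D(e_u+e_v)+{U,V}\* ⊆ S\*. So there is a small K ≥ 1 such that

$$\lambda U+\mu V\in S^*\quad\text{for all integers }\lambda,\mu\ge K. \tag{4}$$

If u = v, put D = K = 1.

We claim that each x ∈ S\* lies in a set e′+G′\* ⊆ S\* with e′ small and G′ ⊆ {U,V}. By Lemma 11, write x = e+Σ_{g∈G} n_g g, with e small, G ⊆ H independent and e+G\* ⊆ S\*. Absorb into e every term with n_g < DK, removing g from G. There are three cases.

* **G is empty.** Then x is small, and we take e′ = x and G′ = ∅.
* **G = {g} with g on an extreme ray**, say that of u. Put e′ = e+(n_g mod Q)g. Then x ∈ e′+{U}\*. This set lies in S\*, because g = qu or U ∈ S\*.
* **Otherwise**, u ≠ v and Σ_{g∈G} g is interior to the cone. Put e″ = e+Σ(n_g mod D)g, which lies in S\*. Then x−e″ = Σ⌊n_g/D⌋Dg equals λU+μV with λ,μ ≥ K. By (4), we can take e′ = e″+KU+KV and G′ = {U,V}.

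This proves the claim. If u = v, only U was used, and we replace V by a unit vector independent of U. By Cramer's rule, each set e′+G′\* is defined by inequalities in the forms ±det(U,·) and ±det(·,V), together with congruences modulo |det(U,V)|. ∎

**Proof of Theorem 2.** A star of arity 1 reduces to arity 2 by adding a coordinate equal to 0. For a quantifier-free formula, let η be the number of distinct homogeneous parts of its inequalities. Let N bound its coefficients, its constants and the lcm of its moduli. The operations change (η,N) as follows.

* A connective gives at most (2η, N²).
* A star gives at most (4, N^{O(1)}), by Lemma 13.
* A quantifier gives at most ((η+1)², N^{O(η+1)}). Indeed, each homogeneous part in (3) is determined by two old ones. The lcm of the moduli grows by at most the product of the η+1 or fewer distinct coefficients a.

Hence every subformula of a sentence of length n has an equivalent with η ≤ exp₂(O(n)) and N ≤ exp₃(O(n)).

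We need not compute these equivalents. The witness bound of Lemma 9 does not depend on formula length. It shows that a subformula below i quantifiers need only be evaluated on values up to (3nN)^i. Compute these truth tables bottom-up. For a star, use dynamic programming, which is correct because summands never exceed their sum. The total time is exp₃(O(n)). ∎

## 5. Commutative regular expressions

We prove Theorem 3. Expressions with complement translate directly into PA(∗), which gives the upper bound.

For the lower bound, the difficulty is that expressions have no projection. Whether a vector belongs to an expression depends only on the vectors below it. We therefore pass through a logic with bounded quantifiers.

A *windowed formula* has variables W,x₁,…,x_s and denotes a subset ⟦φ⟧ of the monoid

$$\Omega=\{(W,x)\in\mathbb N^{1+s} : x_i\le W\text{ for all }i\}.$$

It is built from inequalities by connectives, quantifiers ∃x_i ranging over [0,W], and the star ⟦φ\*⟧ = ⟦φ⟧\*. The variable W is never quantified.

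If φ depends only on W,x₁,x₂,x₃, then so does φ\*, and it is the star in these four coordinates. This is because any z ≤ ΣW_j can be split as Σz_j with z_j ≤ W_j.

### Step 1: satisfiability of windowed formulas is Tower-hard for a fixed s

For K ≥ m ≥ 16, call μ(W,a,b,c) an *(m,K)-multiplier* if on Ω it is equivalent to

$$M_m(a,b,c)\ \wedge\ K\max(b,1)\le W .$$

A (16,16)-multiplier can be written explicitly. From an (m,K)-multiplier μ we construct an (h,KL)-multiplier, with L and h as in Section 2.2.

Let λ(W,u) say that u is the least positive number satisfying

$$\mu(W,1,u,u)\ \wedge\ \forall a\ge1\,\big(\mu(W,a,0,0)\to\exists b\ \mu(W,a,b,u)\big).$$

For positive u, the displayed condition means that Ku ≤ W and L | u. So λ(W,u) holds exactly when u = L and KL ≤ W. In that case μ agrees with M_m on [0,L]³.

Take the template for P, restrict all its variables to [0,u], and substitute μ. Then conjoin λ(W,u) and quantify u existentially. By Remark 8, the result says that W ≥ KL and (x₁,x₂,x₃) ∈ P.

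For b ≥ 1, the star of this formula holds at (W,b,c,z) if and only if

$$(b,c,z)\in P^*\quad\text{and}\quad W\ge KLb.$$

In particular, evaluating the star at (W,max(b,1),0,0) expresses the guard W ≥ KL·max(b,1).

The definition of M_h(a,b,c) in Lemma 4 consults only triples of P\* with first coordinate 1 or max(b,1). Their entries are at most L·max(b,1), so under the guard they all lie in the window. That definition, conjoined with the guard, is therefore an (h,KL)-multiplier.

This construction can be iterated with a fixed stock of variables, by copying arguments into the same triple of variables before each substitution. After k iterations the length is 2^{O(k)}, and m has grown to a tower of height k−O(1), as in Proposition 6.

Now fix a deterministic machine for one Tower-complete problem. Given w, iterate an elementary number of times, until m is large enough for Lemma 7. Treat θ_{w,0} as we treated the template for P. By Remark 8, the resulting windowed formula is satisfiable if and only if the machine accepts w. Its number of variables does not depend on w.

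### Step 2: from windowed formulas to expressions

For ℓ ∈ ℕ^s, define the injective additive map

$$\iota_\ell(W,x)=(W,\ x+W\ell).$$

By induction on φ, we construct an expression for ι_ℓ⟦φ⟧ whenever every entry of ℓ is at least the quantifier depth of φ.

*Atoms.* The set ι_ℓΩ and the images of atoms are solution sets of systems of linear inequalities. Lemma 10, with q = 1, provides expressions for them.

*Connectives.* By injectivity, these become Boolean operations relative to ι_ℓΩ.

*Star.* By additivity, ι_ℓ(⟦φ⟧\*) = (ι_ℓ⟦φ⟧)\*.

*Quantifiers.* Let ε_i be the unit vector of the coordinate x_i. Then

$$\iota_\ell[\![\exists x_i\,\varphi]\!]=\iota_\ell\Omega\ \cap\ \big(\iota_{\ell-\varepsilon_i}[\![\varphi]\!]+\{\varepsilon_i\}^*\big).$$

To check this, take (W,x) ∈ Ω. The point ι_ℓ(W,x) lies in the sum exactly when some (W,x′) ∈ ⟦φ⟧ agrees with (W,x) outside coordinate i and satisfies

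$$x'_i+(\ell_i-1)W\le x_i+\ell_iW.$$

This inequality always holds, because x′_i ≤ W.

The translation takes elementary time and uses d = s+1 letters. The resulting expression is nonempty if and only if φ is satisfiable. Since Tower is closed under complement, Theorem 3 follows. ∎

## 6. Consequences

**Quantifier elimination has non-elementary output size.** By Proposition 6 and item 3 of Section 2.2, each of PA(∗) and PA(#) has a formula of length O(k) defining the multiples of a number L ≥ exp_k(1). By the Claim in Section 3.3 with j = 0, a PA formula of length n in one free variable defines a set with eventual period at most exp₃(poly(n)). Every equivalent PA formula, even one with quantifiers, therefore has length at least exp_{k−O(1)}(1).

**The theory of (ℕ,<) with the Härtig quantifier is Tower-complete.** The Härtig quantifier Iy(φ,ψ) says that φ and ψ have equally many solutions y. It defines x+y = z by x ≤ z ∧ Iu(u < y, x ≤ u < z), and it defines ∃^{=z}y φ by Iy(φ, y < z). Conversely, PA(#) can say that two sets are both unbounded or have the same finite size. Both translations are elementary, so Theorem 1 applies.

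**Model checking CLTL, CCTL and CCTL\* on flat Kripke structures is Tower-complete.** Decker et al. [6, Section 5] reduce PA(#) satisfiability in exponential time to the first two problems. They reduce the third, which contains the other two, to PA(#) satisfiability in polynomial time. Theorem 1 supplies the missing complexity.

## References

1. H. Apelt. Axiomatische Untersuchungen über einige mit der Presburgerschen Arithmetik verwandte Systeme. *Z. Math. Logik Grundlagen Math.* 12, 1966.
2. L. Berman. The complexity of logical theories. *Theoret. Comput. Sci.* 11, 1980.
3. D. Chistikov, C. Haase. The taming of the semi-linear set. ICALP 2016.
4. D. Chistikov, C. Haase, A. Mansutti. Presburger arithmetic with threshold counting quantifiers is easy. arXiv:2103.05087, 2021.
5. D. Chistikov, C. Haase, A. Mansutti. Quantifier elimination for counting extensions of Presburger arithmetic. FoSSaCS 2022.
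6. N. Decker, P. Habermehl, M. Leucker, A. Sangnier, D. Thoma. Model-checking counting temporal logics on flat structures. CONCUR 2017.
7. J. Ferrante, C. Rackoff. *The Computational Complexity of Logical Theories.* Lecture Notes in Mathematics 718, 1979.
8. M. Fischer, M. Rabin. Super-exponential complexity of Presburger arithmetic. *SIAM–AMS Proceedings* 7, 1974.
9. J. von zur Gathen, M. Sieveking. A bound on solutions of linear integer equalities and inequalities. *Proc. Amer. Math. Soc.* 72, 1978.
10. S. Ginsburg, E. Spanier. Semigroups, Presburger formulas, and languages. *Pacific J. Math.* 16, 1966.
11. C. Haase, P. Hofman. Tightening the complexity of equivalence problems for commutative grammars. STACS 2016.
12. C. Haase, G. Zetzsche. Presburger arithmetic with stars, rational subsets of graph groups, and nested zero tests. LICS 2019.
13. P. Habermehl, D. Kuske. On Presburger arithmetic extended with non-unary counting quantifiers. *Log. Methods Comput. Sci.* 19(3), 2023.
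14. M. Nair. On Chebyshev-type inequalities for primes. *Amer. Math. Monthly* 89, 1982.
15. R. Piskac, V. Kunčak. Linear arithmetic with stars. CAV 2008.
16. J. L. Rangel. The equivalence problem for regular expressions over one letter is elementary. SWAT 1974.
17. C. Reddy, D. Loveland. Presburger arithmetic with bounded quantifier alternation. STOC 1978.
18. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8(1), 2016.
19. N. Schweikardt. Arithmetic, first-order logic, and counting quantifiers. *ACM Trans. Comput. Log.* 6(3), 2005.
20. L. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic.* PhD thesis, MIT, 1974.
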